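\documentclass[12pt]{article}
\usepackage{amsfonts,amssymb,amsmath}
\usepackage[margin=2.7cm]{geometry}
\newtheorem{lemma}{Lemma}
\newtheorem{prop}[lemma]{Proposition}
\newtheorem{remark}[lemma]{Remark}
\newtheorem{example}[lemma]{Example}
\newcommand{\HH}{\mathcal{H}}

\begin{document}

\title{On asymptotic centers and the theorem of\\ Coronel, Navas and Ponce}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{small}
\noindent{\bf Abstract.}
Coronel, Navas and Ponce proved that a cocycle of isometries over a minimal semigroup action has a continuous invariant section as soon as it has a bounded orbit, the fiber being a Hilbert space or a proper CAT(0) space. We give a one-page proof that treats both cases at once. The value of the section at $x$ is the asymptotic center of the part of the orbit lying over points close to $x$. Minimality makes the asymptotic radius independent of $x$, and the median inequality then gives both continuity and invariance. Since no compactness is involved, the theorem holds for every complete CAT(0) fiber and every topological base.
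\end{small}

\tableofcontents

\section{Introduction}

Two classical results produce an invariant object from a bounded orbit. In Dynamics, the Gottschalk-Hedlund theorem \cite{GH} says that a continuous function with bounded Birkhoff sums over a minimal system is a continuous coboundary. In Geometry, the Bruhat-Tits lemma \cite{BT} says that a group of isometries of a complete CAT(0) space fixes the center of any bounded orbit. D.~Coronel, A.~Navas and M.~Ponce \cite{CNP} merged them into one theorem on cocycles of isometries. The purpose of this note is to prove their theorem with little more work than the Bruhat-Tits lemma requires. We begin with a typical consequence; the general statement is in \S\ref{statement}.

\bigskip

\noindent{\bf A twisted cohomological equation.} Let $T$ be a continuous self-map of a topological space $X$ all of whose forward orbits are dense, and let $\HH$ be a real Hilbert space. Consider a continuous map $\rho\colon X\to\HH$, and a map $\Psi\colon X\to \mathrm{O}(\HH)$ that is continuous for the strong operator topology.

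\bigskip

\noindent{\bf Theorem A } {\em Suppose that, for some $x_0\in X$, the sequence given by $w_0=0$ and $w_{n+1}=\Psi(T^nx_0)w_n+\rho(T^nx_0)$ is bounded. Then the equation
$$\varphi(Tx)-\Psi(x)\varphi(x)=\rho(x)$$
has a norm-continuous solution $\varphi\colon X\to\HH$.}

\bigskip

For $\HH=\mathbb{R}$ and $\Psi\equiv Id$, this is the Gottschalk-Hedlund theorem, which is known to hold over noncompact spaces (see \cite[\S 6]{Ly}). For $X$ compact metric, $\HH$ separable and $\Psi$ norm-continuous, it is due to \cite{CNP}. J.~Renault \cite{Re} obtained a version for groupoids acting on Hilbert bundles over a compact metrizable space, a setting that we do not consider here.

\bigskip

\noindent{\bf The earlier proofs.} For proper fibers, \cite[\S 4.2]{CNP} contains four proofs. Each starts from a compact invariant set and builds another one that turns out to be a graph. None of them applies in infinite dimension. For Hilbert fibers, \cite[\S 4.3]{CNP} first uses weak compactness and Zorn's lemma to find a minimal fiberwise convex invariant set. An argument modeled on \cite{NA} shows that this set is the graph of a weakly continuous section. Baire's theorem then supplies a point of norm continuity, and a study of the oscillation spreads continuity to the whole base. The proof in \cite{Re} follows the same plan.

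\bigskip

\noindent{\bf A proof by asymptotic centers.} We define the section directly from the given orbit, and verify its properties by means of two inequalities. There is no auxiliary invariant set, no weak topology, no appeal to Zorn or Baire, and no division into cases.

The ingredients are classical. Asymptotic centers were introduced by M.~Edelstein \cite{Ed}; see \cite{Lim} for decreasing families of sets and \cite{DKS} for CAT(0) spaces. Our Lemma \ref{convexity} is the standard computation behind their existence, and behind the Bruhat-Tits lemma. Upper limits over shrinking neighborhoods in the base also occur in the study of Chebyshev centers in spaces of continuous functions \cite{ZK,Wa}. The idea of taking a center in each fiber comes from \cite[\S 4.1]{CNP}. That paper also combines semicontinuity with minimality, both for the diameter of the fibers (in its fourth proof, inspired by J.-C.~Yoccoz \cite{Yo}) and for the oscillation of a section. What appears to be new is the application of this principle to the asymptotic radius, whose constancy forces the asymptotic center to be continuous and invariant.

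\section{Statement of the Main Theorem and proof of Theorem A}
\label{statement}

Let $\Gamma$ be a semigroup acting by continuous maps on a topological space $X$. We assume that the action is {\em minimal}: every orbit $\Gamma x$ is dense. Equivalently, $X$ is the only nonempty closed forward-invariant set.

Let $(\HH,d)$ be a complete CAT(0) space. Apart from completeness, we only use the {\em median inequality}: the midpoint $m$ of any two points $u,v$ satisfies
\begin{equation}\label{median}
d(u,v)^2+4\,d(m,w)^2\;\le\;2\,d(u,w)^2+2\,d(v,w)^2\qquad\mbox{for all } w\in\HH.
\end{equation}
In a Hilbert space this is the parallelogram law.

By a {\em cocycle of isometries} we mean a family of bijective isometries $I(f,x)$ of $\HH$, for $f\in\Gamma$ and $x\in X$, such that
$$I(fg,x)=I\big(f,g(x)\big)\,I(g,x)$$
and such that $x\mapsto I(f,x)v$ is continuous for each fixed $f\in\Gamma$ and $v\in\HH$.

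\bigskip

\noindent{\bf Main Theorem } {\em Let $I$ be a cocycle of isometries of a complete {\rm CAT(0)} space $\HH$ over a minimal action of $\Gamma$ on $X$. If the set $\{I(g,x_0)v_0 : g\in\Gamma\}$ is bounded for some $(x_0,v_0)\in X\times\HH$, then there is a continuous map $\varphi\colon X\to\HH$ such that
$$I(f,x)\varphi(x)=\varphi\big(f(x)\big)\qquad\mbox{for all } f\in\Gamma,\ x\in X.$$}

Proper CAT(0) spaces and Hilbert spaces are complete CAT(0) spaces. Moreover, our continuity condition holds whenever $I(f,\cdot)\colon X\to Isom(\HH)$ is continuous for any of the usual topologies (pointwise, compact-open, or uniform on bounded sets). Hence the statement contains the Main Theorem of \cite{CNP}, in which $X$ is compact metric, and so it yields the applications given there. The proof occupies \S\ref{proof}. Two variants are treated in the Appendix.

\bigskip

\noindent{\bf Proof of Theorem A.} Let $\Gamma=\{0,1,2,\dots\}$ act by powers of $T$, and let $I$ be the cocycle generated by $I(1,x)v=\Psi(x)v+\rho(x)$. Since each $I(1,x)$ is an isometry, the skew map $(x,v)\mapsto(Tx,I(1,x)v)$ is continuous, and so are its iterates. As $I(n,x_0)0=w_n$, the Main Theorem applies. Its conclusion for $f=1$ is the desired equation. $\hfill\square$

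\section{Proof of the Main Theorem}
\label{proof}

\subsection{The asymptotic radius is constant}

Denote the points of the bounded orbit by $(x_g,v_g):=\big(g(x_0),I(g,x_0)v_0\big)$, so that
$$x_{fg}=f(x_g),\qquad v_{fg}=I(f,x_g)\,v_g.$$
For $x\in X$ and $v\in\HH$, define
$$r(x,v):=\limsup_{x_g\to x}d(v,v_g):=\inf_{U}\ \sup_{g\,:\,x_g\in U}d(v,v_g),
\qquad R(x):=\inf_{v\in\HH}r(x,v),$$
where $U$ ranges over the open neighborhoods of $x$. Each supremum is over a nonempty set because the $x_g$ are dense, and it is finite because the $v_g$ are bounded.

The function $r$ is $1$-Lipschitz in $v$. It is upper semicontinuous in $x$, since an open set $U$ witnessing $r(x,v)<c$ also witnesses $r(y,v)<c$ for every $y\in U$. Being an infimum of such functions, $R$ is upper semicontinuous as well.

\begin{lemma}\label{monotone}
For all $f,x,v$, one has $r(x,v)\le r\big(f(x),I(f,x)v\big)$. Consequently, the function $R$ is constant.
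\end{lemma}

\noindent{\bf Proof.} Put $v':=I(f,x)v$. Given $\varepsilon>0$ and an open neighborhood $V$ of $f(x)$, the set
$$U:=\big\{y\in f^{-1}(V) : d\big(I(f,y)v,v'\big)<\varepsilon\big\}$$
is an open neighborhood of $x$. If $x_g\in U$, then $x_{fg}\in V$ and
$$d(v,v_g)=d\big(I(f,x_g)v,\,v_{fg}\big)\le\varepsilon+d(v',v_{fg}).$$
Thus $r(x,v)\le\varepsilon+\sup\{d(v',v_h): x_h\in V\}$. Taking the infimum over $\varepsilon$ and $V$ gives the inequality.

Since $I(f,x)$ is onto, it follows that $R(x)\le R(f(x))$. The closed set $\{y : R(y)\ge R(x)\}$ therefore contains the orbit of $x$, and so it equals $X$. As $x$ is arbitrary, $R$ is constant. $\hfill\square$

\subsection{The asymptotic center is a continuous invariant section}
\label{center}

From now on, $R$ denotes this constant.

\begin{lemma}\label{convexity}
For all $x,u,v$, one has $\ d(u,v)^2\le 2\,r(x,u)^2+2\,r(x,v)^2-4R^2$.
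\end{lemma}

\noindent{\bf Proof.} Put $w=v_g$ in (\ref{median}), take the upper limit as $x_g\to x$, and use $r(x,m)\ge R$. $\hfill\square$

\bigskip

\noindent{\bf End of the proof.} Given $x$, choose points $u_n$ with $r(x,u_n)\to R$. By Lemma \ref{convexity}, they form a Cauchy sequence. Its limit, which we call $\varphi(x)$, satisfies $r(x,\varphi(x))=R$. Applying Lemma \ref{convexity} with $u=\varphi(x)$, we get
\begin{equation}\label{key}
d\big(\varphi(x),v\big)^2\le 2\big(r(x,v)^2-R^2\big)\qquad\mbox{for all } x\in X,\ v\in\HH.
\end{equation}

\noindent{\em Continuity.} Fix $x$. By (\ref{key}) at a point $y$,
$$d\big(\varphi(y),\varphi(x)\big)^2\le 2\big(r(y,\varphi(x))^2-R^2\big).$$
The right side is upper semicontinuous in $y$ and vanishes at $y=x$. Hence $\varphi(y)\to\varphi(x)$ as $y\to x$.

\medskip

\noindent{\em Invariance.} Let $v:=I(f,x)^{-1}\varphi(f(x))$. Lemma \ref{monotone} gives $r(x,v)\le r\big(f(x),\varphi(f(x))\big)=R$. By (\ref{key}), we have $v=\varphi(x)$, that is, $I(f,x)\varphi(x)=\varphi(f(x))$. $\hfill\square$

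\subsection{Comparison with the centers of the fibers}

The proof is complete. We close by explaining why it avoids the obstruction found in \cite{CNP}.

\begin{remark}{\em
Suppose that $\HH$ is proper, and let $M_x$ be the fiber over $x$ of the closure of the orbit. By compactness, $r(x,v)=\max\{d(v,w):w\in M_x\}$. Thus $\varphi(x)$ is the Chebyshev center of $M_x$, the candidate proposed in \cite[\S 4.1]{CNP}. In infinite dimension, distances may drop under weak limits. It then matters that $r$ measures distances {\em before} passing to the limit.}
\end{remark}

\begin{example}{\em
The following cocycle is taken from \cite[\S 4.3.1]{CNP}. Let $\mathbb{Z}$ act through a minimal homeomorphism $T$ of an infinite compact metric space, and let $I(1,x)$ be the shift $e_n\mapsto e_{n+1}$ of $\ell^2(\mathbb{Z})$. The weak closure of the orbit of $(x_0,e_0)$ has fiber $\{0,e_n\}$ over $T^nx_0$, and fiber $\{0\}$ elsewhere. The centers of these fibers, $e_n/2$ and $0$, form a discontinuous section. On the other hand, every nonempty open set contains $T^nx_0$ for infinitely many $n$. Hence $r(x,v)^2\ge 1+\|v\|^2$, with equality for $v=0$. Our construction therefore gives $R=1$ and $\varphi\equiv0$.}
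\end{example}

\appendix
\section{Appendix. Two variants}

It is pointed out in \cite[\S 2]{CNP} that the fiber may also be a separable uniformly convex Banach space. The argument above covers this case, without separability.

\begin{prop}
The Main Theorem holds when $\HH$ is a uniformly convex Banach space.
\end{prop}

\noindent{\bf Proof.} Lemma \ref{monotone} is valid in every metric space. The existence, continuity and invariance of $\varphi$ in \S\ref{center} need only the following qualitative form of Lemma \ref{convexity}: for each $\varepsilon>0$ there is $\eta>0$ such that, for all $x,u,v$,
$$r(x,u)<R+\eta\ \mbox{ and }\ r(x,v)<R+\eta\quad\Longrightarrow\quad\|u-v\|<\varepsilon.$$
To prove it, choose $\delta\in(0,1)$ such that $\|(a+b)/2\|\le1-\delta$ whenever $\|a\|,\|b\|\le1$ and $\|a-b\|\ge\varepsilon/(R+1)$. Take $0<\eta<\min\{1,\delta\varepsilon/2\}$ and put $s:=R+\eta$. Suppose that the implication fails for $x,u,v$. For all $x_g$ in some neighborhood of $x$, the vectors $a=(u-v_g)/s$ and $b=(v-v_g)/s$ satisfy the conditions above. In particular, $\varepsilon\le\|u-v\|\le2s$. This leads to the contradiction
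$$R\le r\big(x,(u+v)/2\big)\le(1-\delta)s\le R+\eta-\delta\varepsilon/2<R.\eqno\square$$

Appendix B of \cite{CNP} considers the unilateral shift, which is not onto. Surjectivity can be dropped under the stronger continuity assumed in that paper.

\begin{prop}
The Main Theorem holds for cocycles of isometric embeddings of a complete {\rm CAT(0)} space into itself, provided that each map $x\mapsto I(f,x)$ is continuous for the topology of uniform convergence on bounded sets.
\end{prop}

\noindent{\bf Proof.} We use a standard fact \cite[Proposition 2.6]{St}: if $C\subset\HH$ is nonempty, closed and convex, then each $z\in\HH$ has a nearest point $p\in C$, and $d(z,p)^2+d(p,c)^2\le d(z,c)^2$ for all $c\in C$.

Fix $f,x,z$, and apply this to $C=J(\HH)$, where $J:=I(f,x)$. Writing $p=Ju$ and taking $c=Jv_g$, we get $d(z,Ju)^2+d(u,v_g)^2\le d(z,Jv_g)^2$. As $x_g\to x$, we have $x_{fg}\to f(x)$, and also $d(Jv_g,v_{fg})\to0$ because the $v_g$ are bounded. Therefore
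$$d(z,Ju)^2+r(x,u)^2\le r\big(f(x),z\big)^2.$$
Since $z$ is arbitrary, $R(x)\le R(f(x))$. As before, $R$ is constant, and $\varphi$ is well defined and continuous. For $z=\varphi(f(x))$, the right side above equals $R^2$. This forces $z=Ju$ and $r(x,u)=R$, so that $u=\varphi(x)$ by (\ref{key}). $\hfill\square$

\end{document}
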